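# The exact transition from homogenization to averaging for the principal eigenvalue of planar flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the principal Dirichlet eigenvalue $\lambda$ of the standard cellular flow of amplitude $A$ on a square of $L^2$ cells. One explicit function gives $1/\lambda$ with error $O(A^{-1/2})$, uniformly for all $A,L\ge1$, and this order is optimal. The result covers the critical window $A\asymp L^4$ and gives two-term expansions on both sides of it. We also prove that $|\lambda^{-1/2}-\mu^{-1/2}|\le C$ for every periodic incompressible mean-zero planar flow and every bounded convex domain. Here $\mu$ is the homogenized eigenvalue and $C$ is an absolute constant. This estimate fails in higher dimensions.

## 1. Introduction

A *flow* is a smooth, periodic, divergence-free, mean-zero vector field $u$ on $\mathbb R^2$. Put $\mathcal L=-\Delta+u\cdot\nabla$. The harmonic coordinates $\Phi(x)=x+\chi(x)$ are defined by requiring that $\chi$ be periodic, $\mathcal L\Phi=0$ and $\Phi(0)=0$. The effective diffusivity $\sigma$ is the period average of the matrix $a=(\nabla\Phi_i\cdot\nabla\Phi_j)$.

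For a bounded domain $\Omega$, let $\lambda$ and $\mu$ be the principal Dirichlet eigenvalues of $\mathcal L$ and of $\bar{\mathcal L}=-\nabla\cdot\sigma\nabla$. Let $G_\Omega$ and $\bar G_\Omega$ be the corresponding Dirichlet inverses.

The *cellular flow* is $u=Av$, where
$$v=(-\partial_2H,\partial_1H),\qquad H=\pi^{-1}\sin\pi x_1\sin\pi x_2 .$$
By symmetry, $\sigma=\sigma(A)I$. It is known [FP, K] that $\sigma(A)/\sqrt A\to\sigma_0\in(0,\infty)$, so $\sigma(A)\asymp\sqrt A$ for $A\ge1$. On $\Omega=(0,L)^2$, with $L\in\mathbb N$, we have
$$\mu=2\pi^2\sigma(A)/L^2 .$$

### Known results

Iyer, Komorowski, Novikov and Ryzhik [IKNR] proved the following for the cellular flow on the square.

- If $A\asymp L^{4-\alpha}$ for a fixed $\alpha\in(0,4)$, then $\lambda\asymp\sqrt A/L^2$.
- If $\sqrt A\gtrsim L^2\log A\log L$, then $\lambda\asymp1$.

They noted that $\lambda$ tends to the one-cell eigenvalue when $\sqrt A\gg L^2\log A\log L$. They also conjectured that, for other flows, the transition occurs when $\sigma$ balances $L^2$.

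Hairer, Koralov and Pajor-Gyulai [HKP] located the transition exactly at $A\asymp L^4$ for the diffusion process and the Poisson problem. Their limit theorems hold for general nondegenerate cellular flows, but give no rates and do not treat the eigenvalue. Shorter time scales are described in [HIKNP]. For a cut-off cellular flow on the torus, Iyer and Zhou [IZ] bounded the mixing time from above by the expected order, with a logarithmic loss near the transition.

Haynes and Vanneste [HV] studied a related, exponentially tilted, periodic eigenvalue problem by formal matched asymptotics. Their formula (3.20), continued to imaginary tilt, predicts the leading order of Theorem 1 below.

For general flows, Zlatoš [Zl] related front speeds to $\sigma$ in two dimensions and showed that the relation fails in higher dimensions. Operator-norm homogenization estimates of order $1/L$ are known [S, ZP], but their constants depend on the coefficients, and hence on the flow.

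### New results

Let $Q=(0,1)^2$ and $\mathcal V=\{f\in H^1_0(Q):v\cdot\nabla f=0\}$. The elements of $\mathcal V$ are functions of $H$. Define
$$\Lambda(\mu)=\min_{0\ne f\in\mathbb R+\mathcal V}\ \frac{\int_Q|\nabla f|^2+\mu\,(f|_{\partial Q})^2}{\int_Qf^2}. \tag{1.1}$$
This is the first eigenvalue of a one-dimensional Robin problem. It increases from $0$ to $2\pi^2$ as $\mu$ increases from $0$ to $\infty$.

**Theorem 1.** *There is an absolute constant $C$ such that, for the cellular flow on $(0,L)^2$, all $A\ge1$ and all integers $L\ge1$,*
$$\left|\frac1\lambda-\frac1{\Lambda(\mu)}\right|\le\frac C{\sqrt A},\qquad \mu=\frac{2\pi^2\sigma(A)}{L^2}. \tag{1.2}$$
*As a bound uniform in $L$, the order $A^{-1/2}$ is optimal. In particular, $\lambda\asymp\min(1,\sqrt A/L^2)$ and $|\Lambda(\mu)/\lambda-1|\le C\min(A^{-1/2},L^{-2})$. Moreover:*

1. *If $\mu\le1$, then $1/\lambda=1/\mu+\bar\tau+O(\mu+A^{-1/2})$, with the constant $\bar\tau>0$ given in (6.3).*
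2. *If $A\to\infty$ and $\sqrt A/L^2\to\gamma\in(0,\infty)$, then $\lambda\to\Lambda(2\pi^2\sigma_0\gamma)$.*
3. *If $\mu\ge1$, then $\lambda=2\pi^2-256/\mu+O(\mu^{-2}+A^{-1/2})$.*

**Theorem 2.** *There is an absolute constant $C$ such that, for every $\mathbb Z^2$-periodic flow and every bounded convex domain $\Omega\subset\mathbb R^2$,*
$$\|G_\Omega-\bar G_\Omega\|_{L^2\to L^2}\le C(1+\mu^{-1/2}), \tag{1.3}$$
$$|\lambda^{-1/2}-\mu^{-1/2}|\le C. \tag{1.4}$$
*In every dimension $N\ge3$, (1.4) is false.*

Other periods follow by scaling. No assumption is made on the size of $u$, on its streamlines, or on the anisotropy of $\sigma$.

On $(0,L)^2$ we have $\mu\asymp\operatorname{tr}\sigma/L^2$ with absolute constants. So for any sequence of flows and sizes, $\lambda/\mu\to1$ if $\operatorname{tr}\sigma\ll L^2$, while $\lambda\ge c$ if $\operatorname{tr}\sigma\ge L^2$.

Suppose also that $u=Au_0$, where $u_0$ has a nonzero compactly supported $H^1$ first integral. Then $\lambda\le C(u_0)$ for large $L$ by [BHN], and hence $\lambda\asymp\min(1,\operatorname{tr}\sigma/L^2)$. In this sense Theorem 2 proves the transition criterion conjectured in [IKNR] for planar flows.

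**Conventions.** Constants $c,C$ are absolute unless indicated otherwise, and $\|\cdot\|$ is the $L^2$ norm. Solutions of Dirichlet problems are extended by zero. We use the standard facts that on a bounded convex domain such solutions lie in $H^2$, and that $\|\nabla^2f\|\le\|\Delta f\|$ for $f\in H^2\cap H_0^1$ [G].

## 2. Flow-independent estimates

Let $Y=[0,1)^2$ and $B_r=(-r,r)^2$. The corrector equation gives
$$\xi\cdot(\sigma-I)\xi=\int_Y|\nabla(\xi\cdot\chi)|^2=\int_Y(\xi\cdot u)\,\mathcal L^{-1}(\xi\cdot u).$$
Thus $\sigma\ge I$, and $\sigma$ is unchanged when $u$ is replaced by $-u$. Objects associated with $-u$ carry a superscript star. We use the dual norms
$$|\xi|_\sigma=|\sigma^{1/2}\xi|\ge|\xi|,\qquad |x|_*=|\sigma^{-1/2}x|\le|x| .$$

The first lemma is standard; compare [BKNR] for (a) and [BC, SSSZ] for (b).

**Lemma 3.** *(a) $\|G_Ug\|_\infty\le C|U|^{1/2}\|g\|$ for bounded convex $U$.*

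*(b) If $\mathcal Lw=g$ in $B_{2r}$, then*
$$\operatorname{osc}_{B_r}w\le C_r\big(\|\nabla w\|_{L^2(B_{2r})}+\|g\|_{L^2(B_{2r})}\big).$$
*The same holds on translated squares. It also holds for $w=G_\Omega g$ with $g\ge0$ and $\Omega$ convex, even if the squares meet $\partial\Omega$.*

*Proof.* (a) Let $w=G_Ug$, $n(t)=|\{w>t\}|$ and $I(t)=\int(w-t)_+$ for $t\ge0$. Testing the equation with $(w-t)_+$ removes the drift. The Faber–Krahn inequality then gives $\|(w-t)_+\|\le Cn\|g\|$, so $I\le C\|g\|n^{3/2}$.

Since $I'=-n$, we have $(I^{1/3})'\le-c\|g\|^{-2/3}$ while $I>0$. Hence $\max w\le C\|g\|^{2/3}I(0)^{1/3}\le C|U|^{1/2}\|g\|$. The same applies to $-w$.

(b) By Fubini's theorem, there is $t\in(r,2r)$ with $\operatorname{osc}_{\partial B_t}w\le C_r\|\nabla w\|_{L^2(B_{2r})}$. Apply the maximum principle to $w-G_{B_t}g$ and use (a).

In the last case, comparison still gives
$$\min_{\partial B_t}w\le w\le\max_{\partial B_t}w+G_{B_t}g\quad\text{in }B_t .$$
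For the lower bound, note that if $\bar B_t\not\subset\Omega$, then the minimum is zero by convexity. ∎

**Lemma 4.** *For $|\xi|_\sigma=1$, let $\psi_\xi$ be the periodic solution of*
$$\mathcal L\psi_\xi=|\nabla(\xi\cdot\Phi)|^2-1,\qquad\psi_\xi(0)=0 .$$
*Then $|\chi|_*\le C_0$ and $|\psi_\xi|\le C_0$, with $C_0$ absolute.*

*Proof.* The function $\phi=\xi\cdot\Phi$ satisfies $\mathcal L\phi=0$, $\phi(0)=0$ and $\int_Y|\nabla\phi|^2=1$. By Lemma 3, $|\phi|\le C$ on $B_4$. Since $|\xi|\le1$, this bounds $\xi\cdot\chi$, and hence $|\chi|_*$.

The energy identity gives $\|\nabla\psi_\xi\|_{L^2(Y)}^2\le2\|\psi_\xi\|_\infty$. Also $\mathcal L(\psi_\xi+\phi^2/2)=-1$. Lemma 3 with $r=2$ therefore yields $\|\psi_\xi\|_\infty\le C(1+\|\psi_\xi\|_\infty^{1/2})$. ∎

The next lemma controls translations in the effective metric by the ordinary gradient and $\mathcal Lw$.

**Lemma 5.** *For $w\in H^2(\mathbb R^2)$ and $y\in\mathbb R^2$,*
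$$\|w(\cdot+y)-w\|\le C(1+|y|_*)\,(\|\nabla w\|+\|\mathcal Lw\|).$$

*Proof.* Translation by an element of $Y$ costs at most $\sqrt2\|\nabla w\|$, so we may assume $y\in\mathbb Z^2$. We have $|e^{ik\cdot y}-1|\le\min(2,|k|_\sigma|y|_*)$. By the Bloch decomposition, it therefore suffices to prove
$$\min(1,|k|_\sigma)\|w\|_{L^2(Y)}\le C\eta,\qquad \eta:=\|\nabla w\|_{L^2(Y)}+\|\mathcal Lw\|_{L^2(Y)},$$
whenever $k\in[-\pi,\pi]^2$ and $w\in H^2_{\rm loc}$ satisfies $w(x+n)=e^{ik\cdot n}w(x)$ for $n\in\mathbb Z^2$.

Normalize so that $\max|w|=w(x_0)=1$ with $x_0\in Y$. We may assume $\eta$ is small. By Lemma 3, $|w-1|\le C\eta\le\frac12$ on $B_3$. Thus $|w|\ge\frac12$ everywhere, and $w$ has a continuous argument $\theta$ with $|\theta|\le\min(C\eta,\pi/6)$ on $B_3$.

The increment $\theta(x+e_j)-\theta(x)$ is a constant of modulus at most $\pi/3$ that is congruent to $k_j$ modulo $2\pi$. It therefore equals $k_j$. Hence $p=\theta-k\cdot\Phi$ is periodic, and $\|p\|_\infty\le C(\eta+|k|_\sigma)$ by Lemma 4. Moreover
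$$\mathcal Lp=\mathcal L\theta=\operatorname{Im}\Big(\frac{\mathcal Lw}w+\frac{\nabla w\cdot\nabla w}{w^2}\Big),$$
which has $L^1(Y)$ norm at most $C\eta$. Consequently $\|\nabla p\|^2_{L^2(Y)}\le C\eta(\eta+|k|_\sigma)$, and
$$|k|_\sigma=\|\nabla(\theta-p)\|_{L^2(Y)}\le2\eta+C\sqrt{\eta(\eta+|k|_\sigma)}.$$
This gives $|k|_\sigma\le C\eta$. ∎

Now fix a bounded convex domain $\Omega$. Put $G=G_\Omega$ and
$$R=1+\mu^{-1/2},\qquad d(x)=\inf_{y\notin\Omega}|x-y|_*,\qquad m=1+\operatorname{tr}(\sigma^{-1}a).$$

**Lemma 6.** *For $g\in L^2(\Omega)$ and $K\ge1$,*
$$\|Gg\|\le CR^2\|g\|,\qquad \int_{\{d\le K\}}m^*\,|Gg|^2\le C_KR\,\|g\|^2 .$$
*The same bounds hold for $\bar G_\Omega$, with $m^*$ replaced by $1$.*

*Proof.* Let $\ell(x)=\xi\cdot x-\ell_0$ be nonnegative on $\Omega$, with $|\xi|_\sigma=1$. The function $\phi=\ell+\xi\cdot\chi+C_0$ satisfies $\mathcal L\phi=0$ and $\ell\le\phi\le\ell+2C_0$. For $T\ge1$ and $\xi_j=\sigma^{-1/2}e_j$, set
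$$\Theta=\tfrac32\phi(T+2C_0-\phi)-3\psi_\xi+\psi_{\xi_1}+\psi_{\xi_2}+5C_0 .$$
Then $\mathcal L\Theta=m$, and $0\le\Theta\le CT(1+\ell)$ on $\{0\le\ell\le T\}$.

In the metric $|\cdot|_*$, the inradius of $\Omega$ is at most $C\mu^{-1/2}$. A planar convex set lies in a strip whose width is at most three times its inradius. Comparison with $\Theta$ in this strip gives $G1\le CR^2$.

Next let $U=Gf$ with $0\le f\le m$. Comparison in $\Omega\cap\{\ell<T\}$ gives $U\le\Theta+\|U\|_\infty\phi/T$. Given $x\in\Omega$, convexity allows us to choose $\ell$ with $\ell(x)=d(x)$. Hence
$$U(x)\le C_1(1+d(x))\big(T+\|U\|_\infty/T\big)\qquad(T\ge1), \tag{2.1}$$
the case $d(x)\ge T$ being trivial.

Taking $f=1$ and $T=R$ gives $G1\le CR(1+d)$. If $f=m\mathbf 1_{\{d\le K\}}$, then $U$ attains its maximum at a point where $d\le K$. Taking $T=2C_1(1+K)$ in (2.1) then gives $\|U\|_\infty\le C_K$.

All these bounds also hold for $G^*$, with $m^*$ in place of $m$. Since $|Gg|^2\le(G1)\,G(|g|^2)$,
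$$\int_{\{d\le K\}}m^*|Gg|^2\le C_KR\int|g|^2\,G^*(m^*\mathbf 1_{\{d\le K\}})\le C_KR\|g\|^2 .$$
Likewise $\|Gg\|^2\le\|G1\|_\infty\|G^*1\|_\infty\|g\|^2$. For $\bar G_\Omega$, apply the result to the zero flow on $\sigma^{-1/2}\Omega$. ∎

## 3. Proof of Theorem 2

### The operator estimate

We combine harmonic coordinates with Steklov smoothing and a boundary cutoff. For the last two devices, see [S, ZP].

Let $g,h$ be real, with $g\ge0$ and $\|g\|=\|h\|=1$. Put $w=Gg\ge0$ and $\bar w=\bar G_\Omega h$. By linearity it suffices to prove
$$\int g\bar w-\int wh=O(R). \tag{3.1}$$

**Step 1: regularity of $w$.** By Lemma 6, $\|\nabla w\|^2=\int gw\le CR^2$. Lemma 3(b) therefore gives
$$\sum_{n\in\mathbb Z^2}(\operatorname{osc}_{n+Y}w)^2\le CR^2. \tag{3.2}$$

Let $J=(1+\mathcal L)^{-1}$ on $L^2(\mathbb R^2)$. It is a positivity-preserving contraction. Put $w'=Jw$, so that $\mathcal Lw'=w-w'$. Comparison in $\Omega$ gives $w\le J(w+g)$. Hence
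$$\|w-w'\|^2+\|\nabla w'\|^2=\int w(w-w')\le\int w\,Jg\le CR^2 .$$
Applying Lemma 5 to $w'$, we obtain
$$\|w(\cdot+y)-w\|\le C(1+|y|_*)R. \tag{3.3}$$

**Step 2: cutting off $\bar w$.** Write $D=\sigma^{1/2}\nabla$ and $K=C_0+2$. Choose a smooth function $0\le\theta\le1$ that vanishes on $\{d\le K\}$, equals $1$ on $\{d\ge K+1\}$, and satisfies $|D\theta|+|D^2\theta|\le C$.

In $L^2(\Omega)$ we have $\|D^2\bar w\|\le1$ and $\|D\bar w\|\le R$. Lemma 6 and Caccioppoli's inequality, with the cutoff $\min(1,(K+2-d)_+)$, give
$$\int_{\{d\le K+1\}}(\bar w^2+|D\bar w|^2)\le CR .$$
Thus $f=\theta\bar w\in H^2(\mathbb R^2)$ satisfies $\|f-\bar w\|\le CR^{1/2}$ and $\|Df\|\le CR$. Moreover,
$$D^2f=F_1+F_2,\qquad F_1=\theta D^2\bar w,\qquad\|F_1\|\le1,\qquad\|F_2\|\le CR^{1/2},$$
where $F_2$ is supported in $\{d\le K+1\}$.

**Step 3: duality.** Let $\tilde f(x)=\int_Yf(x+y)\,dy$. By Lemma 4 and the choice of $K$, we have $\tilde f\circ\Phi^*\in C^2_c(\Omega)$. Put $\hat a=\sigma^{-1/2}a^*\sigma^{-1/2}$, so that $\int_Y\hat a=I$ and $|\hat a|\le m^*$. Since $\mathcal L^*\Phi^*=0$, the chain rule gives
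$$\int g\,\tilde f(\Phi^*)=-\int w\;\hat a:(D^2\tilde f)(\Phi^*). \tag{3.4}$$

For $n\in\mathbb Z^2$ and $s\in Y$,
$$\tilde f(\Phi^*(n+s))=\int_{n+Y}f(y+\Phi^*(s))\,dy,\qquad|\Phi^*(s)|_*\le C. \tag{3.5}$$
Let $[y]\in\mathbb Z^2$ be the integer part of $y$. By Jensen's inequality, the Poincaré inequality on unit squares, and $|\nabla f|\le|Df|$,
$$\|\tilde f(\Phi^*)-f\|^2\le\int_Y\int_{\mathbb R^2}|f(y+\Phi^*(s))-f([y]+s)|^2\,dy\,ds\le C\|Df\|^2 .$$
So the left side of (3.4) is $\int g\bar w+O(R)$.

Put $E_s(y)=w([y]+s)-w(y+\Phi^*(s))$. Applying (3.5) to $D^2f$ shows that the right side of (3.4) equals
$$-\int w\operatorname{tr}D^2f-\int_Y\hat a(s):\int_{\mathbb R^2}E_s(y)\,(F_1+F_2)(y+\Phi^*(s))\,dy\,ds. \tag{3.6}$$
The first term is $\int w(\theta h-\operatorname{tr}F_2)$, which equals $\int wh+O(R)$ by Lemma 6.

By (3.2) and (3.3), $\|E_s\|\le CR$ for every $s\in Y$. Since $\int_Ym^*=3$, the contribution of $F_1$ to the second term is $O(R)$.

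Let $Z_s$ be the support of $F_2(\cdot+\Phi^*(s))$. For $y\in Z_s$, both arguments of $w$ in $E_s(y)$ lie in $\{d\le2K+1\}$. Hence, by Lemma 6,
$$\int_Ym^*(s)\int_{Z_s}E_s^2\,dy\,ds\le\int_{\{d\le2K+1\}}(2m^*+6)\,w^2\le CR .$$
By the Cauchy–Schwarz inequality, the contribution of $F_2$ is also $O(R)$. This proves (3.1), and with it (1.3).

### The eigenvalue

By the Krein–Rutman theorem, $1/\lambda$ is the spectral radius of $G$. Let $C_2$ be the constant in (1.3). Then $1/\lambda\le1/\mu+C_2R$, which gives $\lambda^{-1/2}\le\mu^{-1/2}+C$.

For the reverse inequality we may assume that $\mu$ is smaller than an absolute constant. Since $G$ is not self-adjoint, we need a spectral gap. We use two facts about the Dirichlet Laplacian.

- If $U,U'$ are nonempty bounded open sets, some translate of $U'$ satisfies $\lambda_1(U\cap(U'+x))\le\lambda_1(U)+\lambda_1(U')$ [Li].
- On a bounded convex domain, $\lambda_2-\lambda_1\ge3\pi^2/\mathrm{diam}^2$ [AC].

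Define $\rho$ by $\rho^{-2}=8C_2\mu^{3/2}$. As $\mu$ is small, $13\rho^{-2}\le\mu\le1$. Intersect $\Omega$ with a suitable $|\cdot|_*$-ball of radius $\rho$. We obtain a convex domain $\Omega'\subset\Omega$ whose first two homogenized eigenvalues satisfy
$$\mu\le\mu'\le\mu+6\rho^{-2},\qquad\mu''\ge\mu'+7\rho^{-2}.$$
Thus $1/\mu'-1/\mu''\ge14C_2\mu^{-1/2}$, whereas $\|G_{\Omega'}-\bar G_{\Omega'}\|\le2C_2\mu^{-1/2}$.

Since $\bar G_{\Omega'}$ is self-adjoint, the circle of radius $3C_2\mu^{-1/2}$ about $1/\mu'$ lies in the resolvent set of $(1-t)\bar G_{\Omega'}+tG_{\Omega'}$ for all $t\in[0,1]$. The associated Riesz projection has constant rank one, so $G_{\Omega'}$ has an eigenvalue inside the circle. By domain monotonicity,
$$\frac1\lambda\ge\frac1{\lambda(\Omega')}\ge\frac1{\mu'}-3C_2\mu^{-1/2}\ge\frac1\mu-C\mu^{-1/2}.$$
This proves (1.4).

### Failure in dimension $N\ge3$

Take $\Omega=(0,L)^N$ and $u=A\,s(x_2,\dots,x_N)e_1$. Here $s\ne0$ is smooth, periodic, of mean zero, and supported within distance $r$ of $\mathbb Z^{N-1}$. Then $\sigma_{11}=1+c_sA^2$ with $c_s>0$, so $\mu\to\infty$ as $A\to\infty$.

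For every $A$, the eigenvalue $\lambda$ is at most the first Dirichlet eigenvalue of $-\Delta$ on $\Omega$ with the tubes of radius $r$ removed. Lines have zero capacity, so this is at most $2N\pi^2/L^2$ when $r=r(L)$ is small. Since $L$ is arbitrary, $\lambda^{-1/2}-\mu^{-1/2}$ is unbounded. ∎

## 4. Two estimates for the cellular flow

From now on $u=Av$ and $\delta=A^{-1/2}\le1$. The *cells* are the unit squares cut out by $S=\{H=0\}$. The *core* of a cell is its intersection with $\{|H|\ge\delta\}$. Put
$$P=[0,2]^2,\qquad B=(-1,3)^2 .$$
The square $P$ is a period of the flow. The operator $\mathcal L$ commutes with reflection in each line of $S$. Since $\mathcal LH=\mathcal L^*H=2\pi^2H$, the principal eigenvalue of a cell is $2\pi^2$ for every $A$.

For $0<t<1/\pi$, let $Q_t=Q\cap\{H>t\}$ and
$$p(t)=\oint_{\partial Q_t}|\nabla H|=2\pi^2\int_{Q_t}H,\qquad T(t)=\oint_{\partial Q_t}|\nabla H|^{-1}.$$
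The critical points of $H$ are nondegenerate, and elementary calculation gives
$$p(t)\asymp|Q_t|\asymp\tfrac1\pi-t,\quad p'=-2\pi^2tT,\quad T(t)\le C(1+|\log t|),\quad|\nabla H|^2\le1-\pi^2H^2. \tag{4.1}$$

The following two lemmas replace the oscillation estimates of [IKNR]. They have no logarithmic loss.

**Lemma 7.** *Let $h\in H^1(B)\cap C(\bar B)$ satisfy $\mathcal Lh=0$ in each cell of $B$. Put $X=\delta^{1/2}\|\nabla h\|_{L^2(B)}$.*

*(a) If $h=0$ on $\partial B$ and $\delta$ is small, then $|h|\le CX$ on the cores.*

*(b) If $\mathcal Lh=0$ in all of $B$, then $\operatorname{osc}_Ph\le CX$.*

*The same holds for $\mathcal L^*$.*

*Proof.* By Lemma 3 we may assume that $\delta$ is small. We may also assume that $h$ is real. We first bound the oscillation on one core, say $\bar Q_\delta$. Let $M_+$ and $M_-$ be the maximum and minimum of $h$ there, and suppose $\omega=M_+-M_->0$.

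By the maximum principle, no component of $Q\cap\{h>M_+-\omega/4\}$ is relatively compact in $Q$. So some simple polygonal arc $\Gamma_+$ crosses the annulus $\bar Q_{\delta/2}\setminus Q_\delta$ with $h>M_+-\omega/4$ on it. Similarly, there is a crossing arc $\Gamma_-$ on which $h<M_-+\omega/4$. Let $\Sigma$ be one of the two parts of the annulus between these disjoint arcs.

Choose a smooth function $\gamma$ that equals $0$ below $M_-+\omega/4$ and $1$ above $M_+-\omega/4$, with $|\gamma'|\le C/\omega$ and $|\gamma''|\le C/\omega^2$. Choose $\eta\in C_c^\infty(\delta/2,\delta)$ with $0\le\eta\le1$, $|\eta'|\le C/\delta$ and $\int\eta\ge\delta/4$.

The field $\eta(H)v$ is divergence-free, and its flux through $\Gamma_+$ is $\pm\int\eta$. Using $Av\cdot\nabla h=\Delta h$, we get
$$\frac1{4\delta}\le A\Big|\int_\Sigma\eta(H)\,v\cdot\nabla\gamma(h)\Big|=\Big|\int_\Sigma\nabla\big(\eta(H)\gamma'(h)\big)\cdot\nabla h\Big| .$$
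There is no boundary term, because $\eta(H)\gamma'(h)=0$ on $\partial\Sigma$.

Since $\int_\Sigma|\nabla H|^2\le\int_{\delta/2}^\delta p\le C\delta$, the right side is at most $C\delta^{-1}(X^2/\omega^2+X/\omega)$. Hence $\omega\le CX$.

Next, by Fubini's theorem, choose $t\in(\frac14,\frac34)$ such that the grid
$$\mathcal G=\{x\in\bar B:\ x_1\in t+\mathbb Z\ \text{ or }\ x_2\in t+\mathbb Z\}$$
satisfies $\int_{\mathcal G}|\nabla h|^2\le C\|\nabla h\|^2_{L^2(B)}$. The part of $\mathcal G$ outside the cores has length $O(\delta)$, so the variation of $h$ along it is at most $CX$. Thus $h$ oscillates by at most $CX$ on the union of $\mathcal G$ and the cores.

The grid meets $\partial B$, which gives (a). It contains a square contour surrounding $P$, so the maximum principle gives (b). ∎

For continuous functions $w,F$ that are locally in $H^1$, define $w^\flat$ and $F^\sharp$ by
$$w^\flat=w,\quad F^\sharp=F\quad\text{on }S,\qquad\mathcal Lw^\flat=0,\quad\mathcal L^*F^\sharp=0\quad\text{in each cell}.$$
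Both extensions obey the maximum principle in each cell. Let
$$\mathcal E_U(w,F)=\int_U\big(\nabla w\cdot\nabla F+A(v\cdot\nabla w)F\big).$$
If $U$ is a union of cells, then $\operatorname{Re}\mathcal E_U(w,\bar w)=\|\nabla w\|_{L^2(U)}^2$. Here and below, a bar over a function denotes complex conjugation.

Suppose $\mathcal Lw=g$. Assume either that $U=B$ and $F\in H_0^1(B)$, or that $U=P$ and $w,F$ are quasi-periodic with reciprocal multipliers. Then
$$\mathcal E_U(w^\flat,F)=\mathcal E_U(w^\flat,F^\sharp)=\mathcal E_U(w,F^\sharp)=\int_UgF^\sharp. \tag{4.2}$$
The first two equalities hold because $F-F^\sharp$ and $w-w^\flat$ lie in $H^1_0$ of each cell.

**Lemma 8.** *The function $\tau=G_B1$ satisfies $\tau\le C\delta$ on $S\cap B$.*

*Proof.* By Lemma 3 we may assume that $\delta$ is small.

*A barrier at the saddles.* Near $n\in\mathbb Z^2$, write $y=x-n$. After exchanging the two coordinates if necessary, $v_1=-\sin\pi y_1\cos\pi y_2$. For $|y|\le\frac14$ we have $\kappa:=-v_1/y_1\in[2,\pi]$. Let $V_n=-\delta^2\log(y_1^2+\delta^2)$ and $t=y_1^2/\delta^2$. Then
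$$\mathcal LV_n=\frac{2(1-t)}{(1+t)^2}+\frac{2\kappa t}{1+t}\in[1,C].$$

Let $V=\sum_n\zeta(x-n)V_n$, where $\zeta$ is a smooth cutoff that equals $1$ on $\{|y|\le\frac18\}$ and is supported in $\{|y|<\frac14\}$. Then $0\le V\le\delta$, and $\mathcal LV\ge1$ within distance $\frac18$ of $\mathbb Z^2$.

On the annuli $\frac18\le|y|\le\frac14$ we have $|\nabla H|\ge c$. Since $|H|\le|y_1|$, we also have there
$$|\mathcal LV|\le C\big(1+|\log(y_1^2+\delta^2)|\big)\le C(|H|+\delta)^{-1/2}.$$
Outside the discs $|y|\le\frac14$ we have $V=0$ and $|H|+|\nabla H|^2\ge c$. Altogether,
$$\mathcal LV\ge1-C_3q,\qquad q=|H|+|\nabla H|^2(|H|+\delta)^{-1/2}.$$

*Exit from a cell.* Let $\gamma(t)=3t-(t+\delta)^{3/2}+\delta^{3/2}$. In each cell, $\mathcal L\gamma(|H|)\ge\frac34q$. The function $\tau-\tau^\flat$ vanishes on $S$ and solves $\mathcal L(\tau-\tau^\flat)=1$ in each cell. By comparison,
$$\tau-\tau^\flat\le2C_3\gamma(|H|)+V\le C(|H|+\delta). \tag{4.3}$$

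*Exit from the boundary layer.* On $\{|H|<\delta\}$, the function $Z=C_3\delta^{-1/2}(\delta^2-H^2)+V$ satisfies $0\le Z\le C\delta$ and $\mathcal LZ\ge1-C\delta\ge\frac12$. Let $M=\max_{S\cap\bar B}\tau$. Comparison with $2Z$, followed by (4.3), gives
$$M\le C\delta+\max_{\bar B\cap\{|H|=\delta\}}\tau^\flat .$$
By (4.2), $\|\nabla\tau^\flat\|^2_{L^2(B)}=\int_B\tau^\sharp\le16M$. Lemma 7(a) now yields $M\le C\delta+C(\delta M)^{1/2}$, so $M\le C\delta$. ∎

## 5. An approximate equation for the eigenvalue

For $0<\lambda<2\pi^2$, the operator $\mathcal L-\lambda$ obeys the maximum principle in each cell. Let $b\ge1$ solve $\mathcal Lb=\lambda b$ in each cell, with $b=1$ on $S$. Define
$$\beta_A(\lambda)=\lambda\int_Qb\ \ge\lambda .$$
The function $b$ is even across the lines of $S$. Lemma 3(a) gives $\|b\|_\infty\le1+C\|b\|_\infty^{1/2}(\int_Qb)^{1/2}$, and therefore
$$\lambda\|b\|_\infty\le C\beta_A(\lambda). \tag{5.1}$$

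For $L\ge2$, the principal eigenvalue of $(0,L)^2$ is less than $2\pi^2$, by strict domain monotonicity.

**Proposition 9.** *For $A\ge1$ and $L\ge2$, the principal eigenvalue satisfies $|1/\beta_A(\lambda)-1/\mu|\le C\delta$.*

*Proof.* Write $\beta_A=\beta_A(\lambda)$ and $\varepsilon=(\delta\beta_A)^{1/2}$. In Steps 2–4 we assume $\varepsilon\le1$. We use the norm
$$[f]=\|f\|_{L^\infty(B)}+\delta^{1/2}\|\nabla f\|_{L^2(B)},$$
which satisfies $[fg]\le[f][g]$.

**Step 1: a Bloch wave.** Extend the positive eigenfunction $\varphi$ by odd reflections to a $2L$-periodic solution on $\mathbb R^2$. Put $k=(\pi/L,\pi/L)$ and
$$w(x)=\sum_{n\in\{0,\dots,L-1\}^2}e^{-2ik\cdot n}\varphi(x+2n).$$
Then $\mathcal Lw=\lambda w$, and $w(x+2n)=e^{2ik\cdot n}w(x)$ for $n\in\mathbb Z^2$. Also
$$\int_Pwe^{-ik\cdot x}=-4\int_{(0,L)^2}\varphi\,\sin\frac{\pi x_1}L\sin\frac{\pi x_2}L\ne0 .$$
Since $\lambda<2\pi^2$, the function $w$ cannot vanish identically on $S$. Normalize it so that $\max_S|w|=w(x_0)=1$, with $x_0\in S\cap P$. Then $|w|\le b$ and $|w^\flat|\le1$.

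**Step 2: $w^\flat=1+O(\varepsilon)$.** Taking $F=\overline{w^\flat}$ in (4.2) gives
$$\|\nabla w^\flat\|^2_{L^2(P)}\le\lambda\int_Pb=4\beta_A. \tag{5.2}$$

Let $e=(G_B(\lambda w))^\flat$. By (5.1) and Lemma 8, $|e|\le C\varepsilon^2$. By (4.2), $\|\nabla e\|^2_{L^2(B)}\le C\beta_A\varepsilon^2$. Since $w^\flat-e=w-G_B(\lambda w)$, we have
$$[e]\le C\varepsilon^2,\qquad\mathcal L(w^\flat-e)=0\ \text{ in }B. \tag{5.3}$$

Lemma 7(b) now gives $|w^\flat-1|\le C\varepsilon$ on $P$. Comparing the values at $(0,0)$ and $(2,0)$ yields $|e^{2\pi i/L}-1|\le C\varepsilon$. Using $L\ge2$, quasi-periodicity and (5.2), we conclude that
$$|k|\le C\varepsilon,\qquad[w^\flat-1]\le C\varepsilon. \tag{5.4}$$

**Step 3: $\operatorname{Re}w^\flat=1+O(\varepsilon^2)$.** The function $W=1-|w^\flat|^2\ge0$ is periodic and vanishes at $x_0$. By the product rule, (4.2) and (5.2),
$$\|\nabla W\|^2_{L^2(P)}=2\int_PW|\nabla w^\flat|^2-2\operatorname{Re}\mathcal E_P\big(w^\flat,\overline{w^\flat}\,W\big)\le16\beta_A\|W\|_\infty .$$

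Put $e'=2\operatorname{Re}e+|w^\flat-1|^2$. By (5.3) and (5.4), $[e']\le C\varepsilon^2$. The function $W+e'=2-2\operatorname{Re}(w^\flat-e)$ is annihilated by $\mathcal L$ in $B$. Lemma 7(b) gives
$$\|W\|_\infty\le C\varepsilon^2+C\varepsilon\|W\|_\infty^{1/2},$$
so $W\le C\varepsilon^2$. Hence $1-\operatorname{Re}w^\flat=\frac12(W+|w^\flat-1|^2)\le C\varepsilon^2$ on $P$.

Since $w=w^\flat$ on $S$, the maximum principle for $\mathcal L-\lambda$ in each cell yields
$$\operatorname{Re}w=(1+O(\varepsilon^2))\,b,\qquad\operatorname{Im}w=O(\varepsilon)\,b\qquad\text{on }P. \tag{5.5}$$

**Step 4: an exact identity.** Take $F=e^{-ik\cdot\Phi^*}$, which satisfies $\mathcal L^*F=|\nabla(k\cdot\Phi^*)|^2F$. Then (4.2) becomes
$$\int_P|\nabla(k\cdot\Phi^*)|^2\,w^\flat F=\lambda\int_PwF^\sharp. \tag{5.6}$$

By Lemma 7(b), $|\Phi^*|\le C(\delta\sigma(A))^{1/2}\le C$ on $P$. So, by (5.4), both $F$ and $F^\sharp$ have real part $1+O(\varepsilon^2)$ and imaginary part $O(\varepsilon)$ on $P$. Moreover,
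$$\int_P|\nabla(k\cdot\Phi^*)|^2=4\sigma(A)|k|^2=4\mu .$$
Taking real parts in (5.6), and using (5.4) and Step 3, gives
$$\mu\,(1+O(\varepsilon^2))=\beta_A\,(1+O(\varepsilon^2)).$$

Thus there is an absolute $\varepsilon_0\in(0,1]$ such that $\varepsilon\le\varepsilon_0$ implies $|\beta_A/\mu-1|\le C\varepsilon^2\le\frac12$. Consequently,
$$\varepsilon\le\varepsilon_0\quad\Longrightarrow\quad\Big|\frac1\mu-\frac1{\beta_A}\Big|\le\frac{C\varepsilon^2}{\beta_A}=C\delta\quad\text{and}\quad\varepsilon^2\le2\delta\mu\le\frac C{L^2}. \tag{5.7}$$

**Step 5: continuity in $A$.** For fixed $L$, the principal eigenvalue depends continuously on $A\in[1,\infty)$, and hence so does $\varepsilon$. At $A=1$, Theorem 2 shows that $\lambda\to0$ as $L\to\infty$, and so $\varepsilon\to0$.

Choose an absolute $L_0$ such that, for $L\ge L_0$, we have $\varepsilon<\varepsilon_0$ at $A=1$ and the last bound in (5.7) excludes $\varepsilon=\varepsilon_0$. For such $L$, continuity gives $\varepsilon<\varepsilon_0$ for all $A\ge1$, and (5.7) applies.

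It remains to treat the case $L<L_0$ and $\varepsilon>\varepsilon_0$. In this case $1/\beta_A\le\delta/\varepsilon_0^2$ and $1/\mu\le CL_0^2\delta$, which suffices. ∎

## 6. Averaging in one cell and proof of Theorem 1

Let $\kappa_j$ and $f_j$ be the eigenvalues and orthonormal eigenfunctions of the form $\int_Q|\nabla f|^2$ on $\mathcal V$. Put $c_j=(\int_Qf_j)^2$. Then
$$\kappa_1=2\pi^2,\qquad f_1=2\pi H,\qquad c_1=64/\pi^4,\qquad\kappa_2\ge5\pi^2 .$$
Also $\sum c_j=1$, since the constant $1$ lies in the $L^2$ closure of $\mathcal V$.

For $0\le\lambda<2\pi^2$, let $\mathcal B(f,g)=\int_Q(\nabla f\cdot\nabla g-\lambda fg)$. Let $z\in\mathcal V$ solve $\mathcal B(z,g)=\int_Qg$ for all $g\in\mathcal V$. For $\lambda>0$, define
$$\beta(\lambda)=\lambda+\lambda^2\int_Qz=\sum_j\frac{c_j}{\lambda^{-1}-\kappa_j^{-1}}. \tag{6.1}$$
This is an analogue of Zhikov's function in double-porosity homogenization [Zh]. It is an increasing bijection from $(0,2\pi^2)$ onto $(0,\infty)$, and $\beta(\lambda)\ge\lambda$.

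For fixed $t\in\mathbb R$, the minimum of $\mathcal B(f,f)$ over $f\in t+\mathcal V$ is $-\beta(\lambda)t^2$. It is attained at $f=t(1+\lambda z)$. Comparing with (1.1), we see that $\Lambda$ is the inverse function of $\beta$.

**Lemma 10.** *For $0<\lambda<2\pi^2$, we have $|\beta_A(\lambda)-\beta(\lambda)|\le C\delta\lambda^2$.*

*Proof.* We have $b=1+\lambda z_A$, where $z_A\in H^1_0(Q)$ solves $(\mathcal L-\lambda)z_A=1$. So we must show that $\int_Q(z_A-z)=O(\delta)$.

*Removing the pole.* Since $\mathcal Lf_1=\mathcal L^*f_1=2\pi^2f_1$, the functions $z_A$ and $z$ have the same component along $f_1$. Let $y_A$ and $y$ be their components orthogonal to $f_1$. These solve the same two problems, with right side $g=1-\sqrt{c_1}f_1$ in place of $1$.

On $H^1_0(Q)\cap f_1^\perp$ we have $\mathcal B(f,f)\ge\frac35\|\nabla f\|^2$. Hence $y_A$ and $y$ are bounded in $H^1$, uniformly in $\lambda$ and $A$.

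*Variation along streamlines.* Following Heinze [H], multiply the equation for $y_A$ by $v\cdot\nabla y_A$. The terms containing $g$ and $\lambda y_A$ integrate to zero. Integration by parts is justified by odd extension to the torus, and gives
$$A\|v\cdot\nabla y_A\|^2=\int_Q\Delta y_A\,(v\cdot\nabla y_A)=-\sum_{i,j}\int_Q\partial_iv_j\,\partial_iy_A\,\partial_jy_A\le C. \tag{6.2}$$

*Regularity of $y$.* Write $y=\mathsf y(H)$. Its equation reads
$$p(t)\mathsf y'(t)=\int_{Q_t}(g+\lambda y).$$
By (4.1) and the Cauchy–Schwarz inequality, $|\mathsf y'(t)|\le C(\frac1\pi-t)^{-1/2}$. Hence $|y|\le C$, and the equation then gives $|\mathsf y'|\le C$.

Differentiating the equation gives $|\mathsf y''|\le CT/p$. By (4.1), $|\Delta y|\le C(1+T(H))$. Therefore $r=g+\lambda y+\Delta y$ lies in $L^2(Q)$, and $\|T(H)\,r\|\le C$.

*Conclusion.* Testing the equation for $y_A$ with the first integral $y$ gives $\mathcal B(y_A,y)=\int_Qgy$. Thus
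$$\int_Q(z_A-z)=\int_Qg\,(y_A-y)=\int_Qr\,y_A .$$
The function $r$ is orthogonal to $\mathcal V$. So it has mean zero on almost every streamline, with respect to the measure $ds/|\nabla H|$. With that measure,
$$\Big|\oint ry_A\Big|\le\oint|r|\;\oint|v\cdot\nabla y_A| .$$
The Cauchy–Schwarz inequality, the coarea formula and (6.2) now give
$$\Big|\int_Qry_A\Big|\le\|T(H)\,r\|\,\|v\cdot\nabla y_A\|\le C\delta .\qquad∎$$

*Proof of Theorem 1.* Write $s=1/\lambda$ and $s_j=1/\kappa_j$, so that $\beta=\sum c_j/(s-s_j)$. Since $\sum c_j=1$, the Cauchy–Schwarz inequality gives
$$\frac d{ds}\frac1\beta=\frac{\sum c_j(s-s_j)^{-2}}{\big(\sum c_j(s-s_j)^{-1}\big)^2}\ge1 .$$
For $L\ge2$, Lemma 10 and Proposition 9 therefore yield
$$\Big|\frac1\lambda-\frac1{\Lambda(\mu)}\Big|\le\Big|\frac1{\beta(\lambda)}-\frac1\mu\Big|\le\frac{C\delta\lambda^2}{\beta(\lambda)\beta_A(\lambda)}+C\delta\le C\delta .$$

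The bounds $c_1/(s-s_1)\le\beta\le1/(s-s_1)$ give
$$\frac{c_1}\mu\le\frac1{\Lambda(\mu)}-\frac1{2\pi^2}\le\frac1\mu .$$
For $L=1$ we have $\lambda=2\pi^2$ and $\mu\asymp\sqrt A$. The last display then proves (1.2) for $L=1$, and shows that the order $A^{-1/2}$ is attained.

The same display gives $\Lambda(\mu)\asymp\min(1,\mu)$. Together with (1.2) and $\lambda\le2\pi^2$, this yields $\lambda\asymp\min(1,\sqrt A/L^2)$ and the stated relative error.

Finally, we expand (6.1) at its two ends. As $s\to\infty$, we have $1/\beta=s-\bar\tau+O(1/s)$, where
$$\bar\tau=\sum_j\frac{c_j}{\kappa_j}=\int_Qz\,\big|_{\lambda=0}=\int_0^{1/\pi}\frac{|Q_t|^2}{p(t)}\,dt. \tag{6.3}$$
Hence $1/\Lambda(\mu)=1/\mu+\bar\tau+O(\mu)$ for $\mu\le1$.

As $s\downarrow s_1$, we have $\beta=c_1/(s-s_1)+O(1)$. Hence, for $\mu\ge1$,
$$\Lambda(\mu)=2\pi^2-\frac{4\pi^4c_1}\mu+O(\mu^{-2})=2\pi^2-\frac{256}\mu+O(\mu^{-2}).$$
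Statements 1–3 follow from these expansions, the continuity of $\Lambda$, and (1.2). ∎
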